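\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\def\bP{{\mathbb P}}
\def\bE{{\mathbb E}}
\def\bfP{{\bf P}}
\def\cF{\mathcal F}
\def\llb{\llbracket}
\def\rrb{\rrbracket}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title{A Short Proof of Lag Recovery in Sparse Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mixture transition distribution (MTD) models describe long memory in discrete data with few parameters. Ost and Takahashi showed that their Forward Stepwise and Cut estimator finds the relevant lags of a sparse MTD model even when the order is proportional to the sample size. We give a short, self-contained proof of their non-asymptotic error bound, for the same estimator and the same thresholds. It rests on (1) a single conditional variance identity and (2) the observation that the data-driven threshold never falls below Hoeffding's, so that no Bernstein-type martingale inequality is needed. The proof dispenses with one of the three original assumptions, and it avoids a step of the original argument that fails on non-binary alphabets.
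\end{abstract}

\section{Introduction}

Rainfall records, spike trains and texts are sequences of symbols in which a distant event may bear on the next one. A Markov chain of order $d$ can express such dependence, but most pasts of length $d$ are absent from a sample of size $n$ once $d$ is much larger than $\log n$. Variable length chains \citep{BW99} save parameters by merging pasts, yet they can reach a distant lag only through all the nearer ones. In a \emph{mixture transition distribution} (MTD) model \citep{R85,BR02}, each lag contributes additively to the transition probabilities. One may then hope to locate the few lags that matter and ignore the rest.

\citet{OT23}, cited below as OT, achieved this for $d$ proportional to $n$. Their \emph{Forward Stepwise and Cut} (\texttt{FSC}) estimator collects candidate lags greedily and then tests each candidate. Their main result, Theorem 3, bounds the probability that the output is wrong. (Statement numbers, and our comments on them, refer to the arXiv version.) The method has since been implemented by \citet{GIOT25}. We know of no proof other than the original one. That proof goes through four covariance lemmas, an entropy argument, and a separate development of Freedman-type inequalities with estimated variance.

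In this work we prove the same bound by a shorter route, with three changes.
\begin{enumerate}
\item To show that a missing lag is detectable, we expand the conditional variance of one transition probability. This replaces the four lemmas and requires no assumption on conditional means.
\item We apply the entropy argument to the empirical law itself, for which the algorithm is exactly greedy.
\item The threshold of the tests has the form of an empirical Bernstein bound. However, it contains the factor $\sum_a\sqrt{\hat p(a|x)}\geq 1$, and so it always exceeds Hoeffding's radius. The symbols that follow a given past are i.i.d., and the bounded differences inequality is therefore enough. This replaces all of Appendix B of OT.
\end{enumerate}

Several ingredients are borrowed. The entropy argument is due to \citet{B15}. From OT we keep the continuity estimate \eqref{eq:lip}, the idea of expanding a covariance over the lags, and the union bound over observed pasts only, which goes back to \citet{O15}. The independence of the successors of a state is classical \citep{B61}. Bounded differences were applied to the total variation error by \citet{BK12}. The result closest to our Lemma \ref{lem:iid} is the empirical bound of \citet{CKW20}, whose constants are too large for the present threshold. For peeling with maximal inequalities in this setting, see \citet{MR23}. Lemma \ref{lem:conc} is due to \citet{CGT23}. OT quote it, and we include a proof.

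Section \ref{sec:not} fixes the model and the assumptions. Section \ref{sec:sel} describes the estimator and states the results. They are proved in Appendix \ref{app:proofs}, using the two concentration inequalities of Appendix \ref{app:conc}. We do not revisit the further results of OT on weakly dependent models, letterwise confidence intervals and minimax rates.

\section{Notation, model definition and preliminary remarks}\label{sec:not}

\subsection{General notation}

The alphabet $A\subset\mathbb R$ is finite, with $|A|\geq2$. We write $\llb i,t\rrb=\{i,\dots,t\}$, and a \emph{lag} is an element of $\llb -d,-1\rrb$. For a real function $g$ we put $\osc g=\max g-\min g$. For laws $q,q'$ on $A$,
\[
d_{TV}(q,q')=\tfrac12\sum_a|q(a)-q'(a)|=\sum_a(q(a)-q'(a))_+=\max_{B\subseteq A}\,(q(B)-q'(B)).
\]
Marginals and conditionals of a law $Q$ on $A^{\llb -d,0\rrb}$ are also denoted by $Q$. Conditional laws given null events are chosen arbitrarily.

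Four textbook facts are used without proof. They are Pinsker's inequality $2d_{TV}^2\le KL$, Doob's maximal inequality, the convergence theorem for finite irreducible aperiodic chains, and Hoeffding's lemma. The last says that $\bE e^{\theta W}\le e^{\theta^2u^2/8}$ if $W$ is centred and takes values in an interval of length $u$.

\subsection{Mixture transition distribution (MTD) models}

Let $(X_t)_{t\in\mathbb Z}$ be a stationary Markov chain of order $d$ on $A$, and let $\bfP$ be the law of $X_{-d:0}$. The chain is an MTD model if its transition probabilities are
\begin{equation}\label{eq:mtd}
p(a|x_{-d:-1})=\lambda_0p_0(a)+\sum_{j=-d}^{-1}\lambda_jp_j(a|x_j),
\end{equation}
where the weights $\lambda_j\ge0$ add up to one and $p_0$, $p_j(\cdot|b)$ are laws on $A$. Changing $x_j$ from $b$ to $c$ moves $p(\cdot|x)$ by $\lambda_jd_{TV}(p_j(\cdot|b),p_j(\cdot|c))$ in total variation, whatever the other coordinates are. The maximum of this quantity over $b,c$ is the \emph{oscillation} $\delta_j$.

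The set of \emph{relevant lags} is $\Lambda=\{j:\delta_j>0\}$. We take it to be non-empty and put $\delta_{min}=\min_{j\in\Lambda}\delta_j$. If $S\supseteq\Lambda$, then $p(\cdot|x)$ depends only on $x_S$, and we write it as $p(\cdot|x_S)$.

\subsection{Empirical transition probabilities}

The sample $X_{1:n}$ is split at a time $m>d$, and we set $L=n-m-d$. From the first part we form the empirical law $\hat\bfP_m$ of the $m-d$ blocks $X_{t-d:t}$, $d<t\le m$. From the second part we form, for a set of lags $S$ and $x\in A^S$,
\[
N(x,a)=\sum_{t=m+d+1}^n1\{X_{t+S}=x,\,X_t=a\},\qquad \bar N(x)=\sum_aN(x,a),\qquad \hat p(a|x)=\frac{N(x,a)}{\bar N(x)}.
\]
When $\bar N(x)=0$, we let $\hat p(\cdot|x)$ be uniform.

\subsection{Assumptions}

The following are the first two assumptions of OT. They are in force throughout.

\begin{assumption}\label{ass:1}
Every finite string has positive probability. In particular, $p_{min}:=\min_{a,x}p(a|x)>0$.
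\end{assumption}

\begin{assumption}\label{ass:2}
$\Delta:=1-\sum_j\delta_j>0$.
\end{assumption}

OT also require the mean of $p_j(\cdot|b)$ to vary with $b$ for every $j\in\Lambda$. We will not need this.

\section{Statistical lag selection}\label{sec:sel}

\subsection{Forward Stepwise and Cut estimator}

Let $Q$ be a law on $A^{\llb-d,0\rrb}$, $S$ a set of lags and $k\notin S$ a lag. Below, $x$ is the value of $X_S$, while $b,c$ are values of $X_k$ and $a$ is a value of $X_0$. The \emph{influence} of $k$ given $S$ is
\begin{align}
\nu_{k,S}(Q)&=\sum_{x,b,c}Q(x)Q(b|x)Q(c|x)\,d_{TV}\big(Q(\cdot|x,b),Q(\cdot|x,c)\big)\label{eq:nu}\\
&=\frac12\sum_{x,a,b,c}\big|Q(x,b,a)Q(c|x)-Q(x,c,a)Q(b|x)\big|.\label{eq:nu2}
\end{align}
We abbreviate $\bar\nu_{k,S}=\nu_{k,S}(\bfP)$.

Fix $\varepsilon,\alpha>0$ and $\mu\in(0,3)$ with $\mu>\psi(\mu):=e^\mu-\mu-1$. Put $K=\mu/(\mu-\psi(\mu))>1$. For a law $q$ on $A$ and an integer $N\ge1$, define
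\begin{equation}\label{eq:s}
s(q,N)=\sqrt{\frac{K(1+\varepsilon)\alpha}{2N}}\,\sum_{a\in A}\sqrt{q(a)+\frac\alpha N}+\frac{\alpha|A|}{6N}.
\end{equation}
The threshold of a past $x$ is $s(x)=s(\hat p(\cdot|x),\bar N(x))$, with $s(x)=\infty$ if $\bar N(x)=0$. Given an integer $\ell$, the \texttt{FSC} estimator $\hat\Lambda_n$ is computed in two steps.
\begin{description}
\item[\texttt{FS} step.] Start from $S=\emptyset$. Repeat $\ell$ times: add to $S$ a lag $k\notin S$ maximizing $\nu_{k,S}(\hat\bfP_m)$, with ties broken by a fixed rule. Call the result $\hat S$.
\item[\texttt{CUT} step.] Put $j\in\hat S$ in $\hat\Lambda_n$ if and only if there are $x,y\in A^{\hat S}$ that agree outside $j$ and satisfy
$d_{TV}(\hat p(\cdot|x),\hat p(\cdot|y))\ge s(x)+s(y)$.
\end{description}

The signal available to the first step is
\[
\nu_*=\min_{S\not\supseteq\Lambda}\ \max_{k\notin S}\ \bar\nu_{k,S}.
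\]
Write $(z,b)$ for the string that has $b$ at lag $k$ and $z$ at the other lags. By Assumption \ref{ass:1},
\[
\omega:=\min_{k}\min_{b\ne c}\sum_{z}\bfP(z,b)\wedge\bfP(z,c)>0 .
\]

\begin{proposition}\label{prop:struct}
We have $\omega\,\delta_{min}/|\Lambda|\le\nu_*\le\delta_{min}$. In particular, $\nu_*>0$.
\end{proposition}

The proof is in Appendix \ref{app:struct}. From now on we take
\begin{equation}\label{eq:param}
0<\xi\le\frac{\nu_*}4,\qquad \ell=\left\lfloor\frac{\log_2|A|}{8\xi^2}\right\rfloor .
\end{equation}
Since $\nu_*\le\delta_{min}\le1/|\Lambda|$, this choice gives $\ell\ge2|\Lambda|^2>|\Lambda|$. The next statement is deterministic.

\begin{proposition}\label{prop:fs}
Suppose that $\ell<d$, and that $\sum_{z\in A^{U\cup\{0\}}}|\hat\bfP_m(z)-\bfP(z)|\le\xi/6$ for every set $U$ of $\ell+1$ lags. Then $\Lambda\subseteq\hat S$.
\end{proposition}

The proof is in Appendix \ref{app:fs}.

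\subsection{Error bound and consistency}

For $S\supseteq\Lambda$, let
\[
\bfP_S=\min_{j\in\Lambda}\min_{b\ne c}\max_{z\in A^{S\setminus\{j\}}}\bfP(z,b)\wedge\bfP(z,c),
\]
where $b$ and $c$ sit at lag $j$. Let $\bfP_\ell$ be the minimum of $\bfP_S$ over all $S\supseteq\Lambda$ with $|S|\le\ell$. We also set
\[
\alpha_0=\frac{1+\varepsilon}{(1-K^{-1/2})^2},\qquad C_0=50K(1+\varepsilon).
\]

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:1} and \ref{ass:2}, let $\xi,\ell$ satisfy \eqref{eq:param} and let $m>d\ge2\ell$. There is a constant $C=C(\varepsilon,\mu)$ such that, whenever
\begin{equation}\label{eq:size}
L=n-m-d\ge\frac{C|A|\alpha}{\delta_{min}^2\bfP_\ell},
\end{equation}
we have
\begin{multline}\label{eq:OT}
\bP(\hat\Lambda_n\ne\Lambda)\le2|A|(\ell+1)\binom d\ell\bigg[d|A|^{\ell+1}\exp\Big\{-\frac{(\xi\Delta)^2(m-d)^2}{18m|A|^{2(\ell+2)}(\ell+2)^2}\Big\}\\
+3(|A|-1)|\Lambda|\exp\Big\{-\frac{\Delta^2L^2\bfP_\ell^2}{8(n-m)(\ell+1)^2}\Big\}\bigg]\\
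+8|A|\big((\ell-|\Lambda|)L+|\Lambda|\big)\left\lceil\frac{\log(\mu L/\alpha+2)}{\log(1+\varepsilon)}\right\rceil e^{-\alpha}.
\end{multline}
Moreover, if $\alpha\ge\alpha_0$ and \eqref{eq:size} holds with $C=C_0$, then, with $J=\lceil\log(L/\alpha)/\log(1+\varepsilon)\rceil$,
\begin{multline}\label{eq:sharp}
\bP(\hat\Lambda_n\ne\Lambda)\le2\binom d{\ell+1}|A|^{\ell+2}\exp\Big\{-\frac{(\xi\Delta)^2(m-d)}{18|A|^{2(\ell+2)}(\ell+2)^2}\Big\}\\
+2|\Lambda|\binom d\ell\exp\Big\{-\frac{\Delta^2L\bfP_\ell^2}{2\ell^2}\Big\}+LJe^{-\alpha}.
\end{multline}
\end{theorem}

The proof is in Appendix \ref{app:main}.

\begin{remark}\label{rmk:OT}
\begin{enumerate}
\item[(a)] Theorem \ref{thm:main} contains Theorem 3 of OT, whose conclusion is \eqref{eq:OT}. They take $\xi=\kappa/(4\,\mathrm{Diam}(A)\|A\|_\infty)$, where $\mathrm{Diam}(A)=\max A-\min A$ and $\|A\|_\infty=\max_{a\in A}|a|$. The constant $\kappa>0$ is such that every $S\not\supseteq\Lambda$ admits $k\in\Lambda\setminus S$ with $\bE|\Cov(X_0,X_k|X_S)|\ge\kappa$. Inequality \eqref{eq:cov} below, with $g$ and $h$ the identity, gives $\kappa\le\frac12\mathrm{Diam}(A)^2\nu_*\le\mathrm{Diam}(A)\|A\|_\infty\nu_*$. Hence their $\xi$ and $\ell$ satisfy \eqref{eq:param}.

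\item[(b)] Proposition 1 of OT asserts that such a $\kappa$ exists, but this can fail when $|A|\ge3$. Take $A=\{-1,0,1\}$ and $p(a|x)=\frac13+\frac1{12}a(3x_{-1}^2-2)$. This kernel is positive and doubly stochastic, so $X_{-1}$ is uniform. The mean $\bE(X_0|X_{-1})=(3X_{-1}^2-2)/6$ is non-constant and even. All three assumptions of OT hold with $\Lambda=\{-1\}$, yet $\Cov(X_0,X_{-1})=0$. This is why we state the theorem in terms of $\nu_*$, which is always positive.

\item[(c)] Our constant in \eqref{eq:OT} is $C=\max\{C_0,\mu^{-2},e^{\alpha_0}\}$. Its last entry can be much larger than the constant in the proof of OT, but it serves only to cover $\alpha<\alpha_0$. The constant $C_0$ is smaller than theirs.
\end{enumerate}
\end{remark}

\begin{corollary}\label{cor:cons}
Fix $A,\varepsilon,\mu$, as well as $\beta,\gamma\in(0,1)$ and $\eta>0$. For each $n$, take an MTD model of order $d=\lfloor\beta n/2\rfloor$, with $p_{min}$ and $\Delta$ bounded away from zero uniformly in $n$. Let $m=\lfloor n/2\rfloor$ and $\alpha=(1+\eta)\log n$. Suppose that $\ell$, given by \eqref{eq:param}, is at most $\frac{1-\gamma}2\log_{|A|}n$. Then $\bP(\hat\Lambda_n\ne\Lambda)\to0$, and $\max_{a,x}|\hat p(a|x_{\hat\Lambda_n})-p(a|x)|\to0$ in probability.
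\end{corollary}

The proof is in Appendix \ref{app:cor}. The first conclusion is Corollary 2 of OT, without its lower bound on $\delta_{min}$, which turns out to be automatic.

\appendix

\section{Proofs of Section \ref{sec:sel}}\label{app:proofs}

\subsection{Proof of Proposition \ref{prop:struct}}\label{app:struct}

For the upper bound, let $S$ consist of all lags except one lag $k$ with $\delta_k=\delta_{min}$. Every distance in \eqref{eq:nu} is then at most $\delta_{min}$.

For the lower bound, let $g,h$ be functions on $A$ and let $j\notin S$. With $b,c$ denoting values of $X_j$,
\[
\Cov(g(X_0),h(X_j)|x)=\frac12\sum_{b,c}\bfP(b|x)\bfP(c|x)\big(h(b)-h(c)\big)\big(\bE[g(X_0)|x,b]-\bE[g(X_0)|x,c]\big).
\]
Consequently,
\begin{equation}\label{eq:cov}
\bE\big|\Cov(g(X_0),h(X_j)|X_S)\big|\le\tfrac12\,\osc(g)\osc(h)\,\bar\nu_{j,S}.
\end{equation}
Now let $S\not\supseteq\Lambda$, and let $k\notin S$ have the largest oscillation, so that $\delta_k\ge\delta_{min}$. Choose $B\subseteq A$ and $b,c\in A$ with $\lambda_k(p_k(B|b)-p_k(B|c))=\delta_k$. Put $f=p(B|X_{-d:-1})=\bE[1_B(X_0)|X_{-d:-1}]$. By \eqref{eq:mtd} and \eqref{eq:cov},
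\begin{align*}
\bE\Var(f|X_S)&=\bE\Cov(1_B(X_0),f|X_S)\\
&=\sum_{j\in\Lambda\setminus S}\bE\Cov\big(1_B(X_0),\lambda_jp_j(B|X_j)\,\big|\,X_S\big)\le\tfrac12|\Lambda|\,\delta_k\max_{j\notin S}\bar\nu_{j,S}.
\end{align*}
On the other hand, the values of $f-\bE[f|X_S]$ at the pasts $(z,b)$ and $(z,c)$ differ by $\delta_k$, so their squares add up to at least $\delta_k^2/2$. Summing over $z$ gives $\bE\Var(f|X_S)\ge\omega\delta_k^2/2$. Hence $\max_{j\notin S}\bar\nu_{j,S}\ge\omega\delta_k/|\Lambda|$. \qed

\subsection{Proof of Proposition \ref{prop:fs}}\label{app:fs}

Write $Q=\hat\bfP_m$. Let $k\notin S$ and $e=\sum_{x,b,a}|Q(x,b,a)-\bfP(x,b,a)|$. Apply the triangle inequality to \eqref{eq:nu2}, replacing one factor at a time:
\begin{equation}\label{eq:lip}
|\nu_{k,S}(Q)-\bar\nu_{k,S}|\le e+\sum_{x,c}\bfP(x)\,|Q(c|x)-\bfP(c|x)|\le3e .
\end{equation}
The last step holds because each summand is at most $|\bfP(x)-Q(x)|\,Q(c|x)+|Q(x,c)-\bfP(x,c)|$.

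Next, bound each distance in \eqref{eq:nu} by passing through $Q(\cdot|x)$, the law of $X_0$ given $X_S=x$. With $H_Q$ denoting entropy under $Q$, the inequalities of Jensen and Pinsker give
\begin{equation}\label{eq:ent}
\nu_{k,S}(Q)^2\le4\sum_{x,b}Q(x,b)\,d_{TV}\big(Q(\cdot|x,b),Q(\cdot|x)\big)^2\le2\big[H_Q(X_0|X_S)-H_Q(X_0|X_{S\cup\{k\}})\big].
\end{equation}

Run the \texttt{FS} step for one extra round, obtaining $\emptyset=S_0\subset\dots\subset S_\ell=\hat S\subset S_{\ell+1}$. Suppose that $\Lambda\not\subseteq\hat S$. Then for each $i\le\ell$ some $k\notin S_i$ has $\bar\nu_{k,S_i}\ge4\xi$. Since $|S_i\cup\{k\}|\le\ell+1$, the hypothesis and \eqref{eq:lip} give $\nu_{k,S_i}(Q)\ge7\xi/2$. The lag that is added to $S_i$ has at least this influence. Summing \eqref{eq:ent} over the $\ell+1$ rounds, we get
\[
2\log|A|\ge2H_Q(X_0)\ge\tfrac{49}4(\ell+1)\xi^2>\tfrac{49}{32}\log_2|A| .
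\]
This is impossible, because $2\log2<49/32$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

We first prove \eqref{eq:sharp}. Thus $\alpha\ge\alpha_0$ and \eqref{eq:size} holds with $C=C_0$, so that $L>\alpha$. Steps 1--3 each discard one event, and these account for the three terms of \eqref{eq:sharp}.

\medskip\noindent{\bf Step 1: the candidates contain $\Lambda$.}
Apply \eqref{eq:freq} with $v=\xi/(6|A|^{\ell+2})$ to every set $U$ of $\ell+1$ lags, every $z\in A^{U\cup\{0\}}$ and both signs. Outside an event whose probability is at most the first term of \eqref{eq:sharp}, the hypothesis of Proposition \ref{prop:fs} holds, and so $\Lambda\subseteq\hat S$.

\medskip\noindent{\bf Step 2: each relevant lag has frequent witnesses.}
Let $S\supseteq\Lambda$ with $|S|=\ell$, and let $j\in\Lambda$. Choose $b,c$ attaining $\delta_j$. By the definition of $\bfP_\ell$, we can fix $x,y\in A^S$ that agree outside $j$ and satisfy
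\[
d_{TV}(p(\cdot|x),p(\cdot|y))=\delta_j,\qquad\bfP(x)\wedge\bfP(y)\ge\bfP_\ell .
\]
Call $x,y$ the \emph{witnesses} of $(S,j)$. There are at most $2|\Lambda|\binom d\ell$ witnesses in all, and they are not random. Apply \eqref{eq:freq} with $v=\bfP_\ell/2$. Outside an event whose probability is at most the second term of \eqref{eq:sharp}, every witness $x$ has $\bar N(x)\ge L\bfP_\ell/2$.

In that case \eqref{eq:size} gives $h:=|A|\alpha/\bar N(x)\le\delta_{min}^2/(25K(1+\varepsilon))$. By the Cauchy--Schwarz inequality, the sum in \eqref{eq:s} is at most $\sqrt{|A|(1+h)}\le\sqrt{2|A|}$. Therefore
\begin{equation}\label{eq:wit}
s(x)\le\sqrt{K(1+\varepsilon)h}+h/6<\delta_{min}/4\qquad\text{for every witness }x .
\end{equation}

\medskip\noindent{\bf Step 3: no estimate errs by its threshold.}
Fix $S\supseteq\Lambda$ and $x\in A^S$, and let $\cF_t=\sigma(X_i,i\le t)$. Let $t_1<t_2<\cdots$ be the times $t>m+d$ at which $X_{t+S}=x$. There are almost surely infinitely many, since $p_{min}>0$. Each $t_i-1$ is a stopping time, and the law of $X_{t_i}$ given $\cF_{t_i-1}$ is $p(\cdot|x)$. Hence $X_{t_1},X_{t_2},\dots$ are i.i.d.\ with law $p(\cdot|x)$, and they are independent of $\cF_{t_1-1}$.

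That $\sigma$-field contains the event $\{\hat S=S,\,t_1\le n\}=\{\hat S=S,\,\bar N(x)>0\}$. On this event, $\hat p(\cdot|x)$ is the empirical law of the first $\bar N(x)\le L$ terms of the sequence. Since $s(x)=\infty$ when $\bar N(x)=0$, Lemma \ref{lem:iid} gives
\[
\bP\big(\hat S=S,\ d_{TV}(\hat p(\cdot|x),p(\cdot|x))\ge s(x)\big)\le Je^{-\alpha}\,\bP(\hat S=S,\ \bar N(x)>0).
\]
Sum over $S$ and $x$, and note that at most $L$ pasts in $A^{\hat S}$ are observed. Outside an event of probability at most $LJe^{-\alpha}$, the inclusion $\Lambda\subseteq\hat S$ implies
\begin{equation}\label{eq:good}
d_{TV}(\hat p(\cdot|x),p(\cdot|x))<s(x)\qquad\text{for all }x\in A^{\hat S}.
\end{equation}

\medskip\noindent{\bf Step 4: the cut is correct.}
Outside the three events, $\Lambda\subseteq\hat S$ and both \eqref{eq:wit} and \eqref{eq:good} hold. If $j\in\hat S\setminus\Lambda$ and $x,y$ agree outside $j$, then $p(\cdot|x)=p(\cdot|y)$. So $d_{TV}(\hat p(\cdot|x),\hat p(\cdot|y))<s(x)+s(y)$, and $j$ is removed. If $j\in\Lambda$, the witnesses of $(\hat S,j)$ satisfy
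\[
d_{TV}(\hat p(\cdot|x),\hat p(\cdot|y))>\delta_j-s(x)-s(y)>s(x)+s(y),
\]
and $j$ is kept. Thus $\hat\Lambda_n=\Lambda$, which proves \eqref{eq:sharp}.

\medskip\noindent{\bf Step 5: deduction of \eqref{eq:OT}.}
Take $C=\max\{C_0,\mu^{-2},e^{\alpha_0}\}$. Then \eqref{eq:size} gives $L\ge C\alpha$. Recall also that $\ell>|\Lambda|$.

If $\alpha\ge\alpha_0$, each term of \eqref{eq:sharp} is at most the corresponding term of \eqref{eq:OT}. For the first two terms, use $\binom d{\ell+1}\le d\binom d\ell$, $m-d\le m$ and $L\le n-m$. For the third, $L/\alpha\le(\mu L/\alpha)^2$ shows that $J$ is at most twice the ceiling in \eqref{eq:OT}.

If $\alpha<\alpha_0$, the last term of \eqref{eq:OT} is at least $16Le^{-\alpha}$. This exceeds $1$, because $L\ge1$ when $\alpha\le1$, and $L\ge e^{\alpha_0}$ when $\alpha>1$. So \eqref{eq:OT} holds trivially. \qed

\subsection{Proof of Corollary \ref{cor:cons}}\label{app:cor}

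We first show that $\omega\ge p_{min}\Delta$. Fix a lag $k$ and symbols $b\ne c$, and condition on the past before time $k$. For $y\in A^{\llb k+1,-1\rrb}$, the conditional probabilities of the continuations $(b,y)$ and $(c,y)$ are products of transition probabilities. Both are at least $p_{min}\prod_{k<t<0}r_t(y)$, where $r_t(y)$ is the smaller of the two transition probabilities of $y_t$. The two pasts at time $t$ differ only at lag $k-t$, so $\sum_{y_t}r_t(y)\ge1-\delta_{k-t}$. Summing out $y_{-1},\dots,y_{k+1}$ in turn leaves at least $p_{min}\prod_j(1-\delta_j)\ge p_{min}\Delta$. Averaging over the past gives the claim.

Taking marginals can only increase the sum that defines $\omega$. Hence $\bfP_\ell\ge\omega|A|^{1-\ell}\ge p_{min}\Delta\,n^{-(1-\gamma)/2}$. Proposition \ref{prop:struct} and \eqref{eq:param} give $\delta_{min}^2\ge16\xi^2\ge2/(\ell+1)$. Since $L$ and $m-d$ are of order $n$, all the hypotheses of \eqref{eq:sharp} hold for large $n$. Its first two terms are at most $\exp\{O(\log^2n)-c\,n^\gamma/\log^3n\}$ for some $c>0$, and its third is $O(n^{-\eta}\log n)$. Thus $\bP(\hat\Lambda_n\ne\Lambda)\to0$.

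Finally, $|\Lambda|\le\sqrt\ell$, so $\bfP(x)\ge p_{min}^{|\Lambda|}=n^{-o(1)}$ for all $x\in A^\Lambda$. By \eqref{eq:freq}, with probability tending to one, $|N(x,a)/L-\bfP(x,a)|\le n^{-1/3}$ for all $x\in A^\Lambda$ and $a\in A$. Taking ratios gives the second conclusion. \qed

\section{Concentration inequalities}\label{app:conc}

For a function $F$ of finitely many coordinates, let $\osc_iF$ be the largest change in $F$ caused by altering coordinate $i$ alone. The first lemma is due to \citet{CGT23}. The proof below is the standard propagation of oscillations under a Dobrushin condition; compare \citet{K03}.

\begin{lemma}\label{lem:conc}
For every function $F$ of $X_{1:M}$ and every $\theta\in\mathbb R$,
\[
\bE e^{\theta(F-\bE F)}\le\exp\Big\{\frac{\theta^2\sigma^2}{8\Delta^2}\Big\},\qquad\text{where }\sigma^2=\sum_i(\osc_iF)^2 .
\]
\end{lemma}

\begin{proof}
Set $F_M=F$ and $F_{t-1}(x)=\sum_ap(a|x_{t-d:t-1})F_t(x,a)$, so that $F_t=\bE[F|\cF_t]$. Put $u_t=\osc_tF_t$, and $\delta_j=0$ for $j<-d$. For $i<t$, altering $x_i$ changes both the integrand and the law of $a$, whence $\osc_iF_{t-1}\le\osc_iF_t+\delta_{i-t}u_t$. Summing over $t$ gives
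\[
u_i\le\osc_iF+\sum_{i<t\le M}\delta_{i-t}u_t .
\]
Fix $T\le0$ and let $u=(u_i)_{T<i\le M}$. The triangle inequality yields $\|u\|_2\le\sigma+(1-\Delta)\|u\|_2$, that is, $\|u\|_2\le\sigma/\Delta$.

Given $\cF_{t-1}$, the increment $F_t-F_{t-1}$ is centred and lies in an interval of length $u_t$. Repeated use of Hoeffding's lemma gives $\bE e^{\theta(F-F_T)}\le\exp\{\theta^2\sigma^2/(8\Delta^2)\}$. Since $p_{min}>0$, the chain of blocks of length $d$ is irreducible and aperiodic. So $F_T\to\bE F$ uniformly as $T\to-\infty$.
\end{proof}

We use the lemma in two ways. For i.i.d.\ symbols we have $\Delta=1$, and it is the bounded differences inequality of \citet{M89}. For the chain, let $V\subseteq\llb-d,0\rrb$ and $z\in A^V$, and let $F$ be the frequency of the event $X_{t+V}=z$ among $w$ consecutive times $t$. Then $\osc_iF\le|V|/w$ and $\sum_i\osc_iF\le|V|$, so $\sigma^2\le|V|^2/w$. For either sign and any $v>0$, Chernoff's bound gives
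\begin{equation}\label{eq:freq}
\bP\big(\pm(F-\bfP(z))\ge v\big)\le\exp\{-2v^2\Delta^2w/|V|^2\}.
\end{equation}

\begin{lemma}\label{lem:iid}
Let $Y_1,Y_2,\dots$ be i.i.d.\ with a positive law $q$ on $A$, and let $q_N$ be the empirical law of $Y_{1:N}$. If $L>\alpha\ge\alpha_0$ and $J=\lceil\log(L/\alpha)/\log(1+\varepsilon)\rceil$, then
\[
\bP\big(d_{TV}(q_N,q)\ge s(q_N,N)\text{ for some }1\le N\le L\big)\le Je^{-\alpha}.
\]
\end{lemma}

\begin{proof}
The process $Z_N=Nd_{TV}(q_N,q)$ is a norm of the martingale $N(q_N-q)$, and hence a submartingale. Altering one $Y_i$ changes $Z_M$ by at most $1$. Bounding each $\bE|q_M(a)-q(a)|$ by a standard deviation gives $\bE Z_M\le\frac12\rho\sqrt M$, where $\rho=\sum_a\sqrt{q(a)}$. Apply Doob's inequality to $e^{\theta Z_N}$ and then Lemma \ref{lem:conc}, with $\theta=\sqrt{8\alpha/M}$:
\[
\bP\Big(\max_{N\le M}Z_N\ge\sqrt M\big(\rho/2+\sqrt{\alpha/2}\big)\Big)\le e^{-\alpha}.
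\]
Discard these events for $M=\lfloor\alpha(1+\varepsilon)^i\rfloor$, $1\le i\le J$. We show that then $D:=d_{TV}(q_N,q)<s(q_N,N)$ for every $N\le L$.

If $N\le\alpha$, then $s(q_N,N)\ge|A|/\sqrt2>1\ge D$. If $\alpha<N\le L$, one of the chosen values of $M$ satisfies $N\le M\le(1+\varepsilon)N$, and so
\begin{equation}\label{eq:D}
D<\sqrt{\frac{1+\varepsilon}N}\Big(\frac\rho2+\sqrt{\frac\alpha2}\Big).
\end{equation}
Let $R=\sum_a\sqrt{q_N(a)+\alpha/N}\ge1$. The square root lies below its tangent at $q_N(a)+\alpha/N$, so
\[
\rho\le R+\sum_a\frac{(q(a)-q_N(a))_+}{2\sqrt{\alpha/N}}=R+\frac D2\sqrt{\frac N\alpha}.
\]
Suppose that $D\ge s(q_N,N)$. Then \eqref{eq:s} gives $R\sqrt{(1+\varepsilon)\alpha/(2N)}\le D/\sqrt K$. Insert the bound on $\rho$ in \eqref{eq:D}, use $R\ge1$, and divide by $D$:
\[
1<\frac1{\sqrt K}\Big(1+\frac1{\sqrt{2\alpha}}\Big)+\frac14\sqrt{\frac{1+\varepsilon}\alpha}\le\frac1{\sqrt K}+\sqrt{\frac{1+\varepsilon}\alpha}.
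\]
The right-hand side is at most $1$ because $\alpha\ge\alpha_0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Berchtold and Raftery(2002)]{BR02}
A.~Berchtold and A.~E. Raftery. The mixture transition distribution model for high-order Markov chains and non-Gaussian time series. \emph{Statistical Science}, 17(3):328--356, 2002.

\bibitem[Berend and Kontorovich(2012)]{BK12}
D.~Berend and A.~Kontorovich. On the convergence of the empirical distribution. arXiv:1205.6711, 2012.

\bibitem[Billingsley(1961)]{B61}
P.~Billingsley. Statistical methods in Markov chains. \emph{Annals of Mathematical Statistics}, 32:12--40, 1961.

\bibitem[Bresler(2015)]{B15}
G.~Bresler. Efficiently learning Ising models on arbitrary graphs. In \emph{Proceedings of STOC}, 2015. arXiv:1411.6156.

\bibitem[B\"uhlmann and Wyner(1999)]{BW99}
P.~B\"uhlmann and A.~J. Wyner. Variable length Markov chains. \emph{Annals of Statistics}, 27:480--513, 1999.

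\bibitem[Chazottes et~al.(2023)]{CGT23}
J.-R. Chazottes, S.~Gallo and D.~Y. Takahashi. Gaussian concentration bounds for stochastic chains of unbounded memory. \emph{Annals of Applied Probability}, 33(5):3321--3350, 2023.

\bibitem[Cohen et~al.(2020)]{CKW20}
D.~Cohen, A.~Kontorovich and G.~Wolfer. Learning discrete distributions with infinite support. In \emph{Advances in Neural Information Processing Systems}, 2020. arXiv:2004.12680.

\bibitem[Gripp et~al.(2025)]{GIOT25}
M.~Gripp, G.~Iacobelli, G.~Ost and D.~Y. Takahashi. hdMTD: an R package for high-dimensional mixture transition distribution models. arXiv:2509.01808, 2025.

\bibitem[K\"ulske(2003)]{K03}
C.~K\"ulske. Concentration inequalities for functions of Gibbs fields with application to diffraction and random Gibbs measures. \emph{Communications in Mathematical Physics}, 239:29--51, 2003.

\bibitem[Manole and Ramdas(2023)]{MR23}
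T.~Manole and A.~Ramdas. Martingale methods for sequential estimation of convex functionals and divergences. \emph{IEEE Transactions on Information Theory}, 69, 2023. arXiv:2103.09267.

\bibitem[McDiarmid(1989)]{M89}
C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press, 1989.

\bibitem[Oliveira(2015)]{O15}
R.~I. Oliveira. Stochastic processes with random contexts: a characterization and adaptive estimators for the transition probabilities. \emph{IEEE Transactions on Information Theory}, 61, 2015. arXiv:1309.2819.

\bibitem[Ost and Takahashi(2023)]{OT23}
G.~Ost and D.~Y. Takahashi. Sparse Markov models for high-dimensional inference. \emph{Journal of Machine Learning Research}, 24(279):1--54, 2023. arXiv:2202.08007.

\bibitem[Raftery(1985)]{R85}
A.~E. Raftery. A model for high-order Markov chains. \emph{Journal of the Royal Statistical Society, Series B}, 47:528--539, 1985.

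\end{thebibliography}

\end{document}
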